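\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\maxcut}{\textsc{Max-Cut}\xspace}
\newcommand{\maxbis}{\textsc{Max-Bisection}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pE}{\widetilde{\mathbf{E}}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Var}{\mathsf{Var}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{\Large A simpler $0.8780$-approximation algorithm for simultaneous \maxcut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simultaneous \maxcut asks for one cut that is large in each of $k$ weighted graphs on a common vertex set. Bhangale, Khot, Kopparty, Sachdeva and Thiruvenkatachari \cite{BKKST18} gave a polynomial time $0.8780$-Pareto approximation for every constant $k$. Their proof handles weights by selecting, fixing and perturbing a set of high degree vertices, and it certifies the constant by computer.

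We give a simpler, self-contained proof. Weights are handled by truncating them at the target value and adding a little noise to the final cut. The rounding uses the threshold $\pm\sqrt{-\ln(1-\mu^2)}$ for a vertex of bias $\mu$. This rule can be compared directly with hyperplane rounding, so its analysis needs no computer assisted proof.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the $0.8780$-approximation theorem for simultaneous \maxcut. An instance consists of a set $V$ of $n$ vertices and $k$ weight functions $\mathcal E_1,\dots,\mathcal E_k:\binom V2\to[0,1]$, each of total weight $1$. For a cut $x\in\{\pm1\}^V$, let $\val(x,\mathcal E_\ell)$ be the $\mathcal E_\ell$-weight of the pairs that $x$ separates. There are two standard goals.
\begin{itemize}
\item {\bf $\beta$-minimum approximation:} find a cut for which $\min_\ell\val(x,\mathcal E_\ell)$ is at least $\beta$ times its largest possible value.
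\item {\bf $\beta$-Pareto approximation:} given targets $c_1,\dots,c_k$ that some cut $x^\star$ meets simultaneously, find a cut with $\val(x,\mathcal E_\ell)\ge\beta c_\ell$ for every $\ell$.
\end{itemize}
For a single graph, Goemans and Williamson \cite{GW95} achieve $\alpha_{GW}=0.87856\ldots$. For constant $k$, Bhangale, Kopparty and Sachdeva \cite{BKS15} obtained a $(1/2-\eps)$-Pareto approximation. This was improved in \cite{BKKST18} as follows.

\begin{theorem}[\cite{BKKST18}]\label{thm:main}
Fix $k$ and $c>0$. On instances whose nonzero weights are at least $\exp(-n^c)$, simultaneous \maxcut with $k$ graphs has a randomized $\poly(n)$ time $0.8780$-Pareto approximation algorithm, and likewise a $0.8780$-minimum approximation algorithm.
\end{theorem}

The proof in \cite{BKKST18} is the only earlier one that we know. We keep its central plan, which is to condition a Lasserre solution until a threshold rounding is concentrated. We use none of its lemmas.

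\begin{remark}
Weights and targets are rationals of $\poly(n)$ bits. As usual we describe the rounding with exact Gaussians and thresholds. Computing them to within $2^{-n}$ changes the output with probability $O(n2^{-n})$.
\end{remark}

\subsection{Overview of the algorithm}

Conditioning can make the fluctuations of a cut value small compared with the \emph{total weight} of the graph. This is not enough when the target is much smaller than the total weight. To deal with that, \cite{BKKST18} grows a set of high degree vertices, tries all its assignments, adds SDP constraints on the remaining ``active'' edges, and perturbs the assignment after rounding.

One observation replaces all of these steps. Scale each target to $1$ and truncate the edge weights at $1$. The cut $x^\star$ still meets every target. If the total weight of a graph is now below a large constant, conditioning is enough. If it is above that constant, the weight is spread over many vertices. In that case \emph{any} cut meets the target, with high probability, once each vertex is flipped with a small constant probability. Such graphs can be left out of the SDP altogether.

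\subsection{Note about the rounding procedure}

The rounding in \cite{BKKST18} is specified by a degree $7$ polynomial found by computer search. Its ratio is verified by a program that subdivides the three-dimensional space of edge configurations. We instead choose the threshold $s$ for a vertex of bias $\mu$ so that
\[
e^{-s^2/2}=\sqrt{1-\mu^2}.
\]
The Gaussian density at the threshold then cancels the standard deviation of the vertex. It follows in three lines that an edge with opposite biases is cut at least as often as by a random hyperplane. The other edges are handled by calculus. The only delicate numerical step evaluates one elementary function of one variable, and its derivative, at one point.

\subsection{Other related work}

Conditioning followed by threshold rounding is the method of Raghavendra and Tan \cite{RT12} for \maxbis; they also compare their rounding with hyperplane rounding in special configurations. The variance potential that we use in place of entropy comes from Barak, Raghavendra and Steurer \cite{BRS11}. Threshold rules of this general form appear in \cite{LLZ02}. Austrin, Benabbas and Georgiou \cite{ABG12} obtained $0.8736$ for \maxbis analytically and $0.8776$ with computer assistance. Truncating coefficients at the right-hand side is a standard device for covering constraints, and noisy assignments already occur in \cite{BKS15,BKKST18}. The splitting in Claim~\ref{cl:opp} is in the spirit of Owen's decomposition of bivariate normal probabilities \cite{Owe56}.

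Bhangale and Khot \cite{BK20} showed that approximating simultaneous \maxcut within $\alpha_{GW}-10^{-5}$ is Unique-Games hard. A related integrality gap for \maxbis is given in \cite{BHPZ25}.

\section{Preliminaries}

We use three standard facts. In the first two, $X$ and $Y$ are jointly Gaussian standard normal variables with correlation $\rho$.

\begin{fact}[\cite{Pla54}]\label{f:plackett}
For real $s,t$ and $|\rho|<1$,
\[
\frac{d}{d\rho}\E[\sgn(X+s)\sgn(Y+t)]=\frac2\pi e^{-(s^2+t^2)/2}K_\rho(s,t),
\]
where
\[
K_x(s,t)=\frac1{\sqrt{1-x^2}}\exp\Big(\frac{2xst-x^2(s^2+t^2)}{2(1-x^2)}\Big).
\]
\end{fact}

\begin{fact}[{\cite[Section 11.2]{OD14}}]\label{f:hermite}
If bounded functions $f,g$ have coefficients $f_m,g_m$ in the orthonormal Hermite basis, then $\E[f(X)g(Y)]=\sum_{m\ge0}\rho^mf_mg_m$. Here $f_0=\E[f(X)]$ and $f_1=\E[Xf(X)]$.
\end{fact}

\begin{fact}[{\cite[Theorem X.1.1]{Bha97}}]\label{f:sqrt}
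Positive semidefinite matrices $A,A'$ satisfy $\|\sqrt A-\sqrt{A'}\|^2\le\|A-A'\|$ in operator norm.
\end{fact}

\section{Algorithm for simultaneous weighted \maxcut}

\subsection{Notation}

For $|a|<1$ write
\[
\bar a=\sqrt{1-a^2},\qquad s(a)=\sgn(a)\sqrt{-\ln(1-a^2)}.
\]
The parameters below depend only on $k$:
\[
\alpha=0.878001,\quad \eps=10^{-7},\quad \eta=\frac{\eps}{40k},\quad B=\Big(\frac{50k}{\eta}\Big)^2,\quad
\delta=\Big(\frac{\eps^2}{60kB^2}\Big)^4,\quad T=\Big\lceil\frac{2kB}{\delta}\Big\rceil .
\]

\subsection{Algorithm}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Input:} weights $\mathcal E_1,\dots,\mathcal E_k$ and targets $c_1,\dots,c_k$.\qquad {\bf Output:} a cut.
\begin{enumerate}
\item {\bf Pre-processing.} Discard the graphs with $c_\ell\le0$. Set $w_\ell(e)=\min\{1,\mathcal E_\ell(e)/c_\ell\}$. Call $\ell$ \emph{light} if $W_\ell:=\sum_ew_\ell(e)\le B$, and \emph{heavy} otherwise.
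\item Solve the SDP of Section~\ref{sec:sdp} for the light graphs.
\item Condition the solution as in Lemma~\ref{lem:cond}, obtaining biases $\mu_i$ and a covariance matrix $\Gamma$.
\item {\bf Rounding.} Sample a centered Gaussian vector $G$ with covariance $\Gamma$. Set $y_i=\mu_i$ if $|\mu_i|=1$, and $y_i=\sgn(G_i/\bar\mu_i+s(\mu_i))$ otherwise.
\item {\bf Post-processing.} Flip each $y_i$ independently with probability $\eta$. Output the result $y'$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Analysis of the Algorithm}

\subsubsection{Pre-processing: light and heavy instances}

Let $\deg_\ell(i)=\sum_jw_\ell(ij)$ and $\cut_\ell(x)=\sum_{\{i,j\}}w_\ell(ij)(1-x_ix_j)/2$. Then $\cut_\ell(x^\star)\ge1$: either $x^\star$ cuts a truncated edge, which has weight $1$, or truncation does not affect its value. Also $\val(x,\mathcal E_\ell)\ge c_\ell\,\cut_\ell(x)$ for every $x$. So it suffices to make $\cut_\ell(y')\ge0.8780$ for all $\ell$.

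\subsubsection{Lasserre hierarchy SDP formulation}\label{sec:sdp}

All polynomials are reduced modulo $x_i^2=1$. Put $\xi=\eps(4T)^{-T}$. We look for a linear functional $\pE$ on polynomials of degree at most $2T+4$ with
\begin{equation}\label{eq:sdp}
\pE[1]=1,\qquad \pE[Q^2]\ge0,\qquad \pE[I\cdot(\cut_\ell-1)]\ge-\xi .
\end{equation}
Here $Q$ ranges over polynomials of degree at most $T+2$, $\ell$ over the light graphs, and $I$ over the indicators of assignments to at most $T$ variables.

Consider the distribution that equals $x^\star$ with probability $1-\xi/2$ and is uniform otherwise. Its moment matrix has least eigenvalue at least $\xi/2$, and it satisfies the last constraints with slack $\xi/2$. So the feasible moment vectors, whose entries lie in $[-1,1]$, contain a ball of radius $\xi n^{-O(T)}$. The ellipsoid method \cite{GLS88} therefore finds an exactly feasible $\pE$ in polynomial time.

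For $I$ as above with $\pE[I]>0$, define $\pE_I[Q]=\pE[IQ]/\pE[I]$, and put
\[
\mu_i=\pE_I[x_i],\qquad \Gamma_{ij}=\pE_I[x_ix_j]-\mu_i\mu_j .
\]
Since $I=I^2$, the functional $\pE_I$ is nonnegative on squares of quadratics. Hence $\Gamma$ is positive semidefinite, and $\pE_I$ gives a true probability distribution on every pair $(x_i,x_j)$.

\subsubsection{Obtaining a weakly correlated solution}

\begin{lemma}\label{lem:cond}
In polynomial time one can find $I$ such that every light $\ell$ satisfies
\[
\pE_I[\cut_\ell]\ge1-\eps\qquad\text{and}\qquad\sum_i\deg_\ell(i)\,\Gamma_{ij}^2\le\delta\quad\text{for all }j\in V.
\]
\end{lemma}
\begin{proof}
Let $d_i=\sum_{\ell\text{ light}}\deg_\ell(i)$, so that $\sum_id_i\le2kB$. Start with $I=1$. Suppose that $\sum_id_i\Gamma_{ij}^2>\delta$ for some $j$. Since $\Gamma_{ij}^2\le\Gamma_{jj}$, we have $\Gamma_{jj}>1/T$, so both values of $x_j$ have probability at least $1/(4T)$. Conditioning on the two-valued variable $x_j$ lowers the variance of $x_i$ by $\Gamma_{ij}^2/\Gamma_{jj}\ge\Gamma_{ij}^2$ on average. So one value of $x_j$ lowers the potential $\sum_id_i\Gamma_{ii}$ by more than $\delta$. Add that value to $I$ and repeat.

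The potential stays in $[0,2kB]$, so the process stops in fewer than $T$ steps. At that point $\pE[I]\ge(4T)^{-T}$, and \eqref{eq:sdp} gives $\pE_I[\cut_\ell]\ge1-\eps$.
\end{proof}

\subsubsection{Analysis of the rounding procedure}

Let $a,b\in(-1,1)$, and let $X,Y$ be standard normals with correlation $\rho$. Define
\[
r=ab+\rho\bar a\bar b,\qquad R(a)=\E[\sgn(X+s(a))],\qquad C(a,b,\rho)=\E[\sgn(X+s(a))\sgn(Y+s(b))].
\]
Since $e^{-s(a)^2/2}=\bar a$, Fact~\ref{f:plackett} gives
\begin{equation}\label{eq:C}
C(a,b,\rho)=R(a)R(b)+\frac2\pi\,\bar a\bar b\int_0^\rho K_x(s(a),s(b))\,dx .
\end{equation}
The next lemma is the reason for our choice of threshold.

\begin{lemma}\label{lem:equal}
If $a=b$, then $K_\rho(s(a),s(a))\le(1-r^2)^{-1/2}$ for $|\rho|<1$, and $C(a,a,\rho)\ge\frac2\pi\arcsin r$ for $|\rho|\le1$.
\end{lemma}
\begin{proof}
With $\omega=(1-\rho)/(1+\rho)$ we have $1-r^2=(1-a^2)(1-\rho^2)(1+a^2\omega)$. Hence
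\[
(1-r^2)\,K_\rho(s(a),s(a))^2=(1-a^2)^\omega(1+a^2\omega)\le1 .
\]
By \eqref{eq:C}, $C-\frac2\pi\arcsin r$ is then nonincreasing in $\rho$. It vanishes at $\rho=1$.
\end{proof}

We first deduce that the cut values are concentrated.

\begin{lemma}\label{lem:var}
For every light $\ell$, $\Var(\cut_\ell(y))\le\eps^2/(20k)$.
\end{lemma}
\begin{proof}
Fix edges $e,e'$, not necessarily disjoint, and put $\gamma=\sum_{i\in e,\,j\in e'}\Gamma_{ij}^2$. Let $A$ be the $4\times4$ covariance matrix of $G$ at the endpoints of $e$ followed by those of $e'$. Let $A'$ be $A$ with its off-diagonal $2\times2$ blocks set to zero, so that $\|A-A'\|\le\sqrt\gamma$.

Take a standard Gaussian $g\in\mathbb R^4$ and apply the rounding to both $\sqrt A\,g$ and $\sqrt{A'}\,g$. The first reproduces the algorithm. The second gives each edge the same distribution as before, but makes the two edges independent. Corresponding coordinates of the two vectors have the same variance $\bar\mu_i^2$, and by Fact~\ref{f:sqrt} their $L^2$ distance is at most $\gamma^{1/4}$. In the notation of Lemma~\ref{lem:equal}, with $a=\mu_i$, that distance is $\sqrt{2-2r}$. So the two rounded signs differ with probability at most
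\[
\tfrac1\pi\arccos r\le\tfrac12\sqrt{2-2r}\le\tfrac12\gamma^{1/4}.
\]
(If $|\mu_i|=1$ they never differ.) By a union bound over the four coordinates, the events that $e$ and $e'$ are cut have covariance at most $2\gamma^{1/4}$. Summing over $e,e'$ and using H\"older's inequality and Lemma~\ref{lem:cond},
\[
\Var(\cut_\ell(y))\le2W_\ell^{3/2}\Big(\sum_{i,j}\deg_\ell(i)\deg_\ell(j)\Gamma_{ij}^2\Big)^{1/4}
\le2B^{3/2}(2B\delta)^{1/4}\le3B^2\delta^{1/4}=\frac{\eps^2}{20k}.\qedhere
\]
\end{proof}

To bound the expectation we need some properties of the odd functions $s$ and $R$.

\begin{lemma}\label{lem:sR}
For $a,b\in[0,1)$:
\begin{enumerate}
\item[(i)] $a\le s(a)\le\artanh a$ and $R'(a)\ge\sqrt{2/\pi}$;
\item[(ii)] $s(a)s(b)\ge s(\sqrt{ab})^2$ and $R(a)R(b)\ge R(\sqrt{ab})^2$;
\item[(iii)] $R(a)R(b)\le ab\,\big(1-(1-\frac2\pi)\bar a\bar b\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a=\tanh\lambda$, then $a^2\le s(a)^2=2\ln\cosh\lambda\le\lambda^2\le\sinh^2\lambda=a^2/\bar a^2$. Also $s'=a/(s\bar a^2)$, so $R'=\sqrt{2/\pi}\cdot a/(s\bar a)$. This proves (i).

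The number $R(a)^2$ is the Gaussian measure of the square $[-s(a),s(a)]^2$. In polar coordinates,
\[
R(a)^2=\frac4\pi\int_0^{\pi/4}\Big(1-(1-a^2)^{1/(2\cos^2\phi)}\Big)\,d\phi .
\]
The exponent lies in $[\frac12,1]$. So $R(a)^2$, like $s(a)^2$, is a power series in $a^2$ with nonnegative coefficients, and (ii) follows by Cauchy--Schwarz. The series starts with $\frac2\pi a^2$ and its coefficients sum to $1$. Hence $R(a)^2\le a^2(1-(1-\frac2\pi)\bar a^2)$, and (iii) follows by applying AM--GM twice.
\end{proof}

\begin{lemma}\label{lem:edge}
For every pair $i,j$, we have $\Pr[y_i\ne y_j]\ge\alpha\,\pE_I[(1-x_ix_j)/2]$.
\end{lemma}
\begin{proof}
Negate the second endpoint: take $a=\mu_i$, $b=-\mu_j$, $X=G_i/\bar a$ and $Y=-G_j/\bar b$. Then $r=-\pE_I[x_ix_j]$, and $\Pr[y_i\ne y_j]=(1+C)/2$. The four values of $(x_i,x_j)$ have nonnegative probabilities, which says that
\begin{equation}\label{eq:tri}
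|a+b|-1\le r\le1-|a-b| .
\end{equation}
We prove that every triple $(a,b,\rho)\in(-1,1)^3$ satisfying \eqref{eq:tri} has
\[
F:=1+C-\alpha(1+r)\ge0 .
\]
Note that $\rho=0$ always satisfies \eqref{eq:tri}. The case $|\rho|=1$ follows by continuity, and a bias $\pm1$ is a limit of cases with $\rho=0$.

Put $q=(1-r)/2$ and $u=|a-b|/2$, so that $u\le q$. We measure the loss relative to hyperplane rounding by $\Delta=\arcsin r-\frac\pi2C$. Then
\[
\tfrac\pi2F=S(q)-\Delta,\qquad\text{where }S(q)=\pi(1-\alpha+\alpha q)-2\arcsin\sqrt q .
\]
Define the increasing functions
\[
h(u)=0.01408+0.812\,u,\qquad \Lambda(u)=\frac{u^{3/2}\,h(u)}{6\sqrt{1-u^2}} .
\]
The following three estimates are proved in Appendix~\ref{sec:deferred}.

\begin{claim}\label{cl:same}
If $\rho\ge0$ and $ab\ge0$, then $\Delta\le u^{5/2}(1-2u)/6$.
\end{claim}
\begin{claim}\label{cl:opp}
If $\rho\ge0$, $ab<0$ and $u\le1/3$, then $\Delta\le\Lambda(u)$.
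\end{claim}
\begin{claim}\label{cl:num}
For $0\le q\le3/4$, we have $S(q)\ge\min\{\Lambda(q),1/50\}$.
\end{claim}

\begin{itemize}
\item {\bf Case 1: $\rho\ge0$, and either $ab\ge0$ or $u\le1/3$.}
Here $r\ge ab\ge-1/9$, so $q\le3/4$. We have $u\le1/2$, $u(1-2u)\le\min\{h(u),1/8\}$ and $\Lambda(1/3)<1/50$. So Claims~\ref{cl:same} and~\ref{cl:opp} give $\Delta\le\min\{\Lambda(u),1/50\}$. Since $u\le q$, Claim~\ref{cl:num} gives $\Delta\le S(q)$.

\item {\bf Case 2: $\rho\ge0$, $ab<0$ and $u>1/3$.}
By symmetry, rename the biases $a$ and $-b$ with $a,b>0$, so that $a+b=2u$. Use Lemma~\ref{lem:sR}(iii), then $1-ab\ge\bar a\bar b+(a-b)^2/2$ and $1-\frac2\pi\ge2(1-\alpha)$. This shows that the value of $F$ at $\rho=0$ is at least
\[
(1-\alpha)(1-ab)+(1-\tfrac2\pi)\,ab\,\bar a\bar b\ \ge\ (1-\alpha)(1+2u^2)\,\bar a\bar b\ \ge\ 0.149\,\bar a\bar b .
\]
Now let $\rho>0$, $s=s(a)$ and $t=s(b)$. By \eqref{eq:tri}, $\rho\le\exp(-\artanh a-\artanh b)$. Hence $\rho\le\frac{1-u}{1+u}\le\frac12$ by convexity of $\artanh$, and $s+t\le\ln(1/\rho)$ by Lemma~\ref{lem:sR}(i). For $0\le x\le\rho$,
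\[
K_x(s,-t)\ge\exp\Big(\frac{x(s-t)^2}{4(1+x)}-\frac{x(s+t)^2}{4(1-x)}\Big)\ge1-\frac x2\ln^2\rho .
\]
As $|\rho\ln\rho|\le1/e$, equation \eqref{eq:C} gives
\[
\frac F{\bar a\bar b}\ge0.149-\Big(\alpha-\frac2\pi\Big)\rho-\frac{(\rho\ln\rho)^2}{2\pi}\ge0.149-0.121-0.022>0 .
\]

\item {\bf Case 3: $\rho<0$.}
We reduce to $\rho=0$. Let $f=\sgn(\cdot+s(a))$ and $g=\sgn(\cdot+s(b))$. Then $f_1=\sqrt{2/\pi}\,\bar a$ and $g_1=\sqrt{2/\pi}\,\bar b$. Put $D(\rho)=1+C-\frac2\pi(1+r)$, and expand $2(1+C)=\E[(f(X)+g(Y))^2]$ by Fact~\ref{f:hermite}. The degree one terms cancel, leaving
\[
2D(\rho)=\Big[(R(a)+R(b))^2-\frac2\pi(a+b)^2\Big]+\sum_{m\ge2}\big(f_m^2+g_m^2+2\rho^mf_mg_m\big).
\]
The bracket is nonnegative, since $R$ is odd and $R'\ge\sqrt{2/\pi}$. Each summand is at least $(1-\rho^2)(f_m^2+g_m^2)$. Using $F\ge0$ at $\rho=0$, we get
\[
D(\rho)\ge(1-\rho^2)D(0)\ge(\alpha-\tfrac2\pi)(1-\rho^2)(1+ab).
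\]
It remains to show $(1-\rho^2)(1+ab)\ge1+r$, that is, $|\rho|(1+ab)\le\bar a\bar b$. This follows from \eqref{eq:tri}:
\[
\bar a^2\bar b^2=(1+ab)^2-(a+b)^2\ge(1+ab)(1+ab-|a+b|)\ge(1+ab)\,|\rho|\,\bar a\bar b .\qedhere
\]
\end{itemize}
\end{proof}

\subsubsection{Post-Processing}

\begin{lemma}\label{lem:noise}
Fix any cut $y$. For every $\ell$, $\Pr[\cut_\ell(y')<(1-\eps)\cut_\ell(y)]\le1/(20k)$. For every heavy $\ell$, $\Pr[\cut_\ell(y')<1]\le1/(10k)$.
\end{lemma}
\begin{proof}
An edge cut by $y$ is lost with probability at most $2\eta$. By Markov's inequality, the first probability is at most $2\eta/\eps=1/(20k)$.

Now let $\ell$ be heavy, and put $N=\sum_i\min\{1,\deg_\ell(i)\}$. Because of the truncation, $w_\ell(ij)\le\min\{1,\deg_\ell(j)\}$, so every degree is at most $N$. Hence $2W_\ell\le N\max\{1,N\}$, and so $N\ge\sqrt{2B}$.

Order the vertices, and let $b_i$ be the weight of the edges from $i$ to earlier vertices. Reversing the order replaces $b_i$ by $\deg_\ell(i)-b_i$, so we may assume $\sum_i\min\{1,b_i\}\ge N/2$. Reveal $y'$ in this order. Whatever the earlier values are, one of the two values of $y_i'$ cuts at least half of the weight $b_i$, and that value has probability at least $\eta$. Therefore
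\[
\E\big[e^{-\cut_\ell(y')}\big]\le\prod_i\big(1-\eta(1-e^{-b_i/2})\big)\le\exp\Big(-\frac\eta3\sum_i\min\{1,b_i\}\Big)\le e^{-\eta\sqrt B/5}=e^{-10k}.
\]
By Markov's inequality, $\Pr[\cut_\ell(y')<1]\le e^{1-10k}\le1/(10k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ be light. Lemmas~\ref{lem:cond} and~\ref{lem:edge} give $\E[\cut_\ell(y)]\ge\alpha-\eps$. By Lemma~\ref{lem:var} and Chebyshev's inequality, $\cut_\ell(y)\ge\alpha-2\eps$ except with probability $1/(20k)$. By Lemma~\ref{lem:noise}, each graph, light or heavy, then has $\cut_\ell(y')\ge\alpha-3\eps>0.8780$ except with probability $1/(10k)$. So the algorithm succeeds with probability at least $0.9$. Success can be checked, and hence amplified by repetition. The running time is $n^{\poly(k)}$ times a polynomial in the input length.

For minimum approximation, the optimum is either $0$ or lies in $[\exp(-n^c),1]$. Run the algorithm with all targets equal to $(1-\eps)^j$, for $0\le j\le\lceil n^c/\eps\rceil$. Skip any run whose SDP step fails, and keep the best cut. The ratio is at least $(1-\eps)(\alpha-3\eps)>0.8780$.
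\end{proof}

\section{Open Questions}

The best ratio achievable for all constant $k$ is not determined by Theorem~\ref{thm:main} and the hardness result of \cite{BK20}. It would be interesting to know whether a threshold rule attains it, and whether that rule has a closed form.

\begin{thebibliography}{BKKST18}

\bibitem[ABG12]{ABG12}
P.~Austrin, S.~Benabbas and K.~Georgiou.
Better balance by being biased: a 0.8776-approximation for Max Bisection.
arXiv:1205.0458, 2012.

\bibitem[Bha97]{Bha97}
R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[BHPZ25]{BHPZ25}
J.~Brakensiek, N.~Huang, A.~Potechin and U.~Zwick.
MAX BISECTION might be harder to approximate than MAX CUT.
arXiv:2512.04951, 2025.

\bibitem[BK20]{BK20}
A.~Bhangale and S.~Khot.
Simultaneous Max-Cut is harder to approximate than Max-Cut.
In \emph{CCC}, pages 9:1--9:15, 2020.

\bibitem[BKKST18]{BKKST18}
A.~Bhangale, S.~Khot, S.~Kopparty, S.~Sachdeva and D.~Thiruvenkatachari.
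Near-optimal approximation algorithm for simultaneous Max-Cut.
In \emph{SODA}, 2018. arXiv:1801.04497.

\bibitem[BKS15]{BKS15}
A.~Bhangale, S.~Kopparty and S.~Sachdeva.
Simultaneous approximation of constraint satisfaction problems.
In \emph{ICALP}, pages 193--205, 2015.

\bibitem[BRS11]{BRS11}
B.~Barak, P.~Raghavendra and D.~Steurer.
Rounding semidefinite programming hierarchies via global correlation.
In \emph{FOCS}, 2011.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[GW95]{GW95}
M.~X. Goemans and D.~P. Williamson.
Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming.
\emph{J. ACM}, 42(6):1115--1145, 1995.

\bibitem[LLZ02]{LLZ02}
M.~Lewin, D.~Livnat and U.~Zwick.
Improved rounding techniques for the MAX 2-SAT and MAX DI-CUT problems.
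In \emph{IPCO}, 2002.

\bibitem[O'D14]{OD14}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Owe56]{Owe56}
D.~B. Owen. Tables for computing bivariate normal probabilities.
\emph{Ann. Math. Statist.}, 27:1075--1090, 1956.

\bibitem[Pla54]{Pla54}
R.~L. Plackett. A reduction formula for normal multivariate integrals.
\emph{Biometrika}, 41:351--360, 1954.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{SODA}, pages 373--387, 2012.

\end{thebibliography}

\appendix

\section{Deferred Proofs}\label{sec:deferred}

\subsection{Proof of Claim~\ref{cl:same}}

We replace both biases by their geometric mean, keeping $r$ fixed, and apply Lemma~\ref{lem:equal}. By symmetry assume $a,b\ge0$. By that lemma we may also assume $a\ne b$. Put
\[
p=ab,\qquad\theta=\frac{2u}{1-p}\in(0,1),\qquad s=s(a),\qquad t=s(b),\qquad\tau=s(\sqrt p).
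\]
Then $\bar a\bar b=(1-p)\bar\theta$, and \eqref{eq:tri} gives $\rho\le x_*:=\sqrt{(1-\theta)/(1+\theta)}$. For $0<x\le\rho$ write $y=\bar\theta x$. The triples $(a,b,x)$ and $(\sqrt p,\sqrt p,y)$ have the same value of $r$, namely $r_x=p+(1-p)y$. So Lemma~\ref{lem:equal}, Lemma~\ref{lem:sR}(ii) and \eqref{eq:C} give
\begin{equation}\label{eq:compare}
\Delta\le\frac\pi2\big(C(\sqrt p,\sqrt p,\bar\theta\rho)-C(a,b,\rho)\big)
\le(1-p)\,\bar\theta\int_0^\rho\big(K_y(\tau,\tau)-K_x(s,t)\big)\,dx .
\end{equation}

We have $st\ge\tau^2$ and $s^2+t^2=2\tau^2-2\ln\bar\theta$. With $\varphi(v)=-\frac12\ln(1-e^{2v})$, it follows that
\[
\ln\frac{K_x(s,t)}{K_y(\tau,\tau)}\ge\frac{\tau^2(x-y)}{(1+x)(1+y)}-\big[\varphi(\ln y)-\varphi(\ln x)-\varphi'(\ln x)\ln\bar\theta\big].
\]
The function $\varphi''$ is increasing, $\varphi''(\ln x)=2x^2/(1-x^2)^2$, and $\ln^2\bar\theta\le(1-\bar\theta)^2/\bar\theta$. By Taylor's theorem, the bracket is therefore at most
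\[
L=\frac{x^2(1-\bar\theta)^2}{\bar\theta\,(1-x^2)^2}.
\]
Since $x\le x_*$, we have $(1-x)^2/(2x)\ge(1-x_*)^2/(2x_*)=(1-\bar\theta)/\bar\theta$. This says that $2L\le(x-y)/(1+x)^2$. The logarithm above is thus at least $-(1-2\tau^2)L\ge-e^{-2\tau^2}L=-(1-p)^2L$. Now use Lemma~\ref{lem:equal} and $1-r_x^2\ge(1-p)(1-y^2)\ge(1-p)(1-x^2)$ to get
\[
K_y(\tau,\tau)-K_x(s,t)\le(1-p)^2L\,K_y(\tau,\tau)\le\frac{(1-p)^{3/2}L}{\sqrt{1-x^2}} .
\]
Substituting in \eqref{eq:compare},
\[
\Delta\le(1-p)^{5/2}(1-\bar\theta)^2\int_0^{x_*}\frac{x^2\,dx}{(1-x^2)^{5/2}}
=\frac{(1-p)^{5/2}(1-\bar\theta)^2}3\Big(\frac{1-\theta}{2\theta}\Big)^{3/2}.
\]
Finally, $(1-\bar\theta)^2=\theta^4/(1+\bar\theta)^2\le\theta^4/(4\sqrt{1-\theta})$ and $(1-p)\theta=2u$. Hence $\Delta\le u^{5/2}(1-\theta)/6\le u^{5/2}(1-2u)/6$.\qed

\subsection{Proof of Claim~\ref{cl:opp}}

We insert an unbiased point between the two endpoints. Rename the biases $a$ and $-b$, with $a,b>0$ and $a+b=2u$. Let $Z$ be $b\bar aX+a\bar bY$ scaled to variance $1$. Write $\cos\psi_a=\E[XZ]$ and $\cos\psi_b=\E[YZ]$. In $\mathbb R\oplus L^2$, the unit vector $(0,Z)$ is a positive combination of the unit vectors $(a,\bar aX)$ and $(-b,\bar bY)$. So the angles add:
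\[
\arccos r=\arccos(\bar a\cos\psi_a)+\arccos(\bar b\cos\psi_b).
\]
By definition, $\Delta=\pi\Pr[\sgn(X+s(a))\ne\sgn(Y-s(b))]-\arccos r$. If these two signs differ, then one of them differs from $\sgn Z$. Hence $\Delta\le J(a,\psi_a)+J(b,\psi_b)$, where for standard normals $X,Z$ of correlation $\cos\psi$ we set
\[
J(a,\psi)=\pi\Pr[\sgn(X+s(a))\ne\sgn Z]-\arccos(\bar a\cos\psi).
\]

\paragraph{One endpoint.} Fix $\psi\in(0,\pi/2)$, and write $s=s(a)$ and $z=a\cot\psi$. We have $J(0,\psi)=0$. Conditioning on $X=-s$ shows that the derivative in $s$ of the probability above is $\frac{\bar a}\pi\int_0^{s\cot\psi}e^{-v^2/2}dv$. Using $s'=a/(s\bar a^2)$ and $s\ge a$,
\[
\bar a\,\frac{\partial J}{\partial a}=\frac as\int_0^{s\cot\psi}e^{-v^2/2}dv-\frac z{\sqrt{1+z^2}}
\le\int_0^ze^{-v^2/2}dv-\frac z{\sqrt{1+z^2}}\le\frac{z^3}3-\frac{7z^5}{20}+\frac{5z^7}{16}.
\]
The last step uses the Taylor bounds $e^{-v}\le1-v+\frac12v^2$ and $(1+v)^{-1/2}\ge1-\frac12v+\frac38v^2-\frac5{16}v^3$, valid for all $v\ge0$. The polynomial on the right is nonnegative and $1/\bar a$ is increasing. Integrating in $a$ therefore gives, for $z\le1$,
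\begin{equation}\label{eq:J}
J(a,\psi)\le\frac{az}{12\bar a}\Big(z^2-\frac7{10}z^4+\frac{15}{32}z^6\Big)\le\frac{az}{12\bar a}\,h(z^2).
\end{equation}
The second inequality holds because $h$ is a tangent line of the cubic:
\[
h(v)-\big(v-\tfrac7{10}v^2+\tfrac{15}{32}v^3\big)=(v-0.16)^2\big(0.55-\tfrac{15}{32}v\big).
\]

\paragraph{Adding the two endpoints.} From the definition of $Z$, we have $a\cot\psi_a=(b\bar a/\bar b+a\rho)/\sqrt{1-\rho^2}$, which is positive and increases with $\rho$. By \eqref{eq:tri}, $\rho\le(1-a)(1-b)/(\bar a\bar b)$. Substituting this value gives
\[
a\cot\psi_a\le z_a:=\sqrt{u\,\frac{1-a}{1-b}},\qquad\text{and likewise}\qquad b\cot\psi_b\le z_b:=\sqrt{u\,\frac{1-b}{1-a}} .
\]
Both bounds are at most $1$, since $u\le1/3$. Let the random variable $m$ equal $a$ or $b$, with probabilities $a/(2u)$ and $b/(2u)$. Direct calculation gives
\begin{align*}
\E\Big[\frac{z_m^2}{\bar m^2}\Big]&=\frac12\cdot\frac{(a+b)(1-ab)-(a-b)^2}{(1-ab)^2-(a-b)^2}\le\frac u{1-ab}\le\frac u{1-u^2},\\
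\E[z_m^4]&=u^2-\frac{u(1-u)(a-b)^2\big((1-2u)^2-ab\big)}{(1-a)^2(1-b)^2}\le u^2 .
\end{align*}
The inequalities use $a+b\le1-ab$ and $ab\le u^2\le(1-2u)^2$. As $h$ is affine with positive coefficients, the second line implies $\E[h(z_m^2)^2]\le h(u)^2$. By \eqref{eq:J} and Cauchy--Schwarz,
\[
\Delta\le\frac u6\,\E\Big[\frac{z_m}{\bar m}\,h(z_m^2)\Big]\le\frac u6\sqrt{\frac u{1-u^2}}\;h(u)=\Lambda(u),
\]
as claimed.\qed

\subsection{Proof of Claim~\ref{cl:num}}

On $[\frac14,\frac34]$ we have $S'(q)=\pi\alpha-(q(1-q))^{-1/2}>0$, and $S(\frac14)=\pi(\frac23-\frac34\alpha)>\frac1{50}$.

On $(0,\frac14]$ we show that $H=S-\Lambda$ is strongly convex. First,
\[
S''(q)=\frac{1-2q}{2(q(1-q))^{3/2}}\ge\frac38\,q^{-3/2}.
\]
Next, $6\Lambda(q)=\sum_{j\ge0}\beta_jq^{j+3/2}$, where $\beta_0=0.01408$, $\beta_1=0.812$, and $0\le\beta_j\le\frac12$ for $j\ge2$. Since $\sum_{j\ge2}(j+\frac32)(j+\frac12)4^{-j}<1$, we get $6\sqrt q\,\Lambda''(q)\le0.02+0.77+0.5<\frac32$. Thus $\Lambda''\le\frac1{16}q^{-3/2}$, and $H''\ge\frac5{16}q^{-3/2}\ge\frac52$.

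It remains to evaluate at $q=0.16$. With each term correct to the places shown,
\begin{align*}
H(0.16)&=0.8246026-0.8230337-0.0015560>1.2\cdot10^{-5},\\
H'(0.16)&=2.758321-2.727724-0.023618\in(0,\,0.007).
\end{align*}
Therefore $H(q)\ge H(0.16)-H'(0.16)^2/5>1.2\cdot10^{-5}-0.98\cdot10^{-5}>0$ throughout $[0,\frac14]$.\qed

\end{document}
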